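\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}

\begin{document}

\title{An elementary approach to the small values of $\vert L^\prime/L(1,\chi)\vert$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_q$ be the least value of $|L^\prime/L(1,\chi)|$ over the non-principal characters $\chi$ modulo a large prime $q$. Lamzouri and Languasco proved that $m_q\ll \log\log q/\sqrt{\log q}$, and that at least $q(\log\log q)^2/\log q$ characters give a value this small. We present a short elementary proof of their theorem, with absolute and effective constants. It requires no information on the zeros of $L$-functions and no discrepancy estimate. The same argument shows that $m_q\ll(\log\log q)^3/\log q$.
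\end{abstract}
\maketitle

\section{Introduction}
Let $q$ be an odd prime, and write $\chi_0$ for the principal Dirichlet character modulo $q$. Much of the interest in the numbers $L^\prime/L(1,\chi)$ comes from Ihara's work \cite{Ih} on Euler--Kronecker constants. For the $q$-th cyclotomic field this constant equals $\gamma+\sum_{\chi\ne\chi_0}L^\prime/L(1,\chi)$, where $\gamma$ is Euler's constant. On the Generalised Riemann Hypothesis, no term of this sum exceeds $(2+o(1))\log\log q$ in modulus, by a result of Ihara, Murty and Shimura \cite{IMS}.

To measure how small the terms can be, put
\[
m_q:=\min_{\chi\ne\chi_0}\Bigl|\frac{L^\prime}{L}(1,\chi)\Bigr|
\qquad\text{and}\qquad
\Psi_q(\varepsilon):=\#\Bigl\{\chi\ne\chi_0 \bmod q:\Bigl|\frac{L^\prime}{L}(1,\chi)\Bigr|\le\varepsilon\Bigr\}.
\]
Our purpose is to give a simple proof of the main theorem of \cite{LL}.

\begin{thm}[Lamzouri and Languasco]\label{Main}
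There are absolute and effective constants $A$ and $q_0$ such that every prime $q\ge q_0$ satisfies
\[
\Psi_q\Bigl(\frac{A\log\log q}{\sqrt{\log q}}\Bigr)\ge \frac{q(\log\log q)^2}{\log q}.
\]
In particular, $m_q\le A\log\log q/\sqrt{\log q}$.
\end{thm}

In \cite{LL} this is derived from a bound for the discrepancy between the distribution of $L^\prime/L(1,\chi)$ and that of a random series, following Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}. High moments of $L^\prime/L(1,\chi)$ are evaluated by means of contour integration, Montgomery's zero density estimate and the classical zero-free region. They are converted into a discrepancy bound through two-dimensional characteristic functions and Beurling--Selberg functions. An extension of a theorem of Borchsenius and Jessen \cite{BJ} then shows that the limiting density is positive at the origin. We know of no other proof. The later analogues for quadratic families, due to Hamieh and McClenagan \cite{HM}, Akbary and Hamieh \cite{AH}, and Akbary and Baril Boudreau \cite{AB}, also go through discrepancy bounds.

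Our proof uses none of these tools, and gives a stronger result at no extra cost.

\begin{thm}\label{Count}
There is an absolute and effective constant $c>0$ such that, for all large primes $q$,
\[
\Psi_q(\varepsilon)\ge c\,\varepsilon^2q
\qquad\text{whenever}\qquad
\frac{5000(\log\log q)^3}{\log q}\le\varepsilon\le 1.
\]
In particular, $m_q\ll(\log\log q)^3/\log q$.
\end{thm}

Throughout, ``large'' means larger than an effective absolute constant, and all implied constants are absolute and effective. Theorem \ref{Count} is still far from the bound $m_q\le q^{-1/2+o(1)}$ conjectured in \cite{LL}, and we do not recover the discrepancy estimate of that paper.

The idea is to truncate the Dirichlet series before taking any moments, and then to keep track of its modulus only. Let $\X(p)$, for $p$ prime, be independent and uniform on the unit circle $\T$, and let $\X(n)$ be the completely multiplicative function that they determine. We set $y:=(\log q)^8$ and
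\[
S(\chi):=\sum_{n\le y}\frac{\Lambda(n)\chi(n)}{n},\qquad
S(\X):=\sum_{n\le y}\frac{\Lambda(n)\X(n)}{n},
\]
where $\Lambda$ is von Mangoldt's function. The variables $\X(n)$ are orthonormal. Together with the orthogonality of characters, this gives
\begin{equation}\label{Orth}
\frac1{q-1}\sum_{\chi\bmod q}\Bigl|\sum_{n<q}c_n\chi(n)\Bigr|^2
=\sum_{n<q}|c_n|^2
=\ex\Bigl|\sum_{n<q}c_n\X(n)\Bigr|^2
\end{equation}
for all complex numbers $c_n$. The first equality is what justifies the truncation.

\begin{pro}\label{Approx}
If $q$ is a large prime, then the inequality
\[
\Bigl|\frac{L^\prime}{L}(1,\chi)+S(\chi)\Bigr|\le\frac1{\log q}
\]
fails for at most $O(q/(\log q)^2)$ characters $\chi\ne\chi_0$.
\end{pro}

Both $|S(\chi)|$ and $|S(\X)|$ are $O(\log\log q)$, and \eqref{Orth} shows that many of their even moments are \emph{exactly} equal. A cosine series in one variable is then enough to compare them.

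\begin{pro}\label{Compare}
If $q$ is a large prime and $\delta\ge 1000(\log\log q)^3/\log q$, then
\[
\frac{\#\{\chi\bmod q:|S(\chi)|\le4\delta\}}{q-1}\ge\pr\bigl(|S(\X)|\le\delta\bigr)-\frac1{(\log q)^2}.
\]
\end{pro}

Only a lower bound for this probability is needed. We obtain it by letting the primes $2$ and $3$ cancel the contribution of all the others.

\begin{pro}\label{Small}
If $q$ is large and $1/\log q\le\delta\le1$, then $\pr(|S(\X)|\le\delta)\gg\delta^2$.
\end{pro}

The random model and the use of moments come from \cite{IMS,LL}, and the other devices are also known. Granville and Soundararajan \cite{GS}, among others, truncate an Euler product before comparing it with a random one. The M\"obius mollifier in the proof of Proposition \ref{Approx} is that of the Bohr--Landau--Carlson method for counting zeros (see \cite[Chapter IX]{Ti}), used here at the single point $s=1$. Proposition \ref{Compare} combines Vinogradov's smoothing by repeated averages \cite[Chapter I]{Vi} with the familiar comparison of distributions through Chebyshev polynomials (see, for instance, \cite{MMRS}). Proposition \ref{Small} rests on Bohr's idea of adding convex curves (see \cite{JW}).

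Besides \eqref{Orth}, we quote three textbook estimates \cite[Chapters 2 and 9]{MV}. These are Mertens' formulas
\[
\sum_{n\le t}\frac{\Lambda(n)}n=\log t+O(1),\qquad \sum_{p\le t}\frac{\log p}{p}=\log t+O(1)\qquad(t\ge2),
\]
the bound $\tau(n)\ll n^{1/8}$ for the divisor function, and the P\'olya--Vinogradov inequality $\sum_{n\le t}\chi(n)\ll\sqrt q\log q$, valid for all $t$ and all $\chi\ne\chi_0$.

The paper is organised in three further sections. Section \ref{RandomSec} contains the proof of Proposition \ref{Small}, followed by the deduction of the two theorems. Propositions \ref{Approx} and \ref{Compare} are proved in Sections \ref{ApproxSec} and \ref{CompareSec} respectively.

\section{Small values of $S(\X)$, and the deduction of Theorems \ref{Main} and \ref{Count}}\label{RandomSec}

It is convenient to complete the sum $S(\X)$. The orthogonal series
\[
F:=\sum_{n=1}^\infty\frac{\Lambda(n)\X(n)}{n}
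\]
converges unconditionally in $L^2$, so we may group the powers of each prime and write
\[
F=\sum_pf_p(\X(p)),\qquad\text{where}\qquad f_p(z):=\frac{z\log p}{p-z}.
\]
The M\"obius transformation $f_p$ fixes $0$ and has its pole outside the closed unit disc. Hence $f_p(\T)$ is a circle surrounding the origin. For $z,z'\in\T$ we have
\begin{equation}\label{Lip}
\frac{\log p}{p+1}\le|f_p(z)|\le\frac{\log p}{p-1},\qquad
|f_p(z)-f_p(z')|\le\frac{p\log p}{(p-1)^2}|z-z'|\le2|z-z'|.
\end{equation}
Note also that $\pr(|\X(p)-z|\le t)\ge t/\pi$ for $z\in\T$ and $0<t\le1$.

\begin{lem}\label{Ball}
For $0<r\le1$ we have $\pr(|F|\le r)\gg r^2$.
\end{lem}

\begin{proof}
The sumset of two circles is an annulus or a disc. We can therefore fix a closed disc $D$, of centre $w$ and radius $3\rho$ with $0<\rho\le 1$, such that $-D\subset f_2(\T)+f_3(\T)$. Put $Z:=\sum_{p\ge5}f_p(\X(p))$, which is independent of $(\X(2),\X(3))$.

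Condition on a value of $Z$ lying in $D$. There are $z_2,z_3\in\T$ with $f_2(z_2)+f_3(z_3)=-Z$. By \eqref{Lip}, we have $|F|\le r$ as soon as $|\X(p)-z_p|\le r/4$ for $p=2,3$. Thus
\[
\pr(|F|\le r)\ge\Bigl(\frac r{4\pi}\Bigr)^2\,\pr(Z\in D),
\]
and it remains to show that the absolute constant $\pr(Z\in D)$ is positive.

Consider a walk which starts at $0$ and takes the steps $f_5(z_5),f_7(z_7),\dots$. Since $f_p(\T)$ surrounds the origin, we can choose each $z_p\in\T$ so that the step points from the current position towards $w$ (in any direction, if the walk is at $w$). By \eqref{Lip}, the step lengths tend to $0$ and have a divergent sum. So infinitely many steps are longer than the remaining distance to $w$, and after such a step the walk is within one step length of $w$. Consequently we can fix an integer $K\ge5$ such that
\[
\Bigl|\sum_{5\le p\le K}f_p(z_p)-w\Bigr|\le\rho
\qquad\text{and}\qquad
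\sum_{n>K}\frac{\Lambda(n)^2}{n^2}\le\frac{\rho^2}2.
\]
By Chebyshev's inequality, $|\sum_{p>K}f_p(\X(p))|\le\rho$ with probability at least $1/2$. Independently, with probability at least $(\rho/(2\pi K))^K$, we have $|\X(p)-z_p|\le\rho/(2K)$ for all $5\le p\le K$. When both events occur, \eqref{Lip} gives $|Z-w|\le3\rho$. Hence
\[
\pr(Z\in D)\ge\frac12\Bigl(\frac{\rho}{2\pi K}\Bigr)^K.
\]
This bound is effective, because suitable $w$, $\rho$ and $K$ can be found by a finite computation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Small}]
Since $\delta\ge1/\log q$, we have
\[
\ex|F-S(\X)|^2=\sum_{n>y}\frac{\Lambda(n)^2}{n^2}\ll y^{-3/4}=\frac1{(\log q)^{6}}\le\frac{\delta^4}{(\log q)^2}.
\]
By Chebyshev's inequality, $\pr(|F-S(\X)|>\delta/2)\ll\delta^2/(\log q)^2$. For large $q$, Lemma \ref{Ball} now gives
\[
\pr(|S(\X)|\le\delta)\ge\pr(|F|\le\delta/2)-\pr(|F-S(\X)|>\delta/2)\gg\delta^2.\qedhere
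\]
\end{proof}

\begin{proof}[Deducing Theorems \ref{Main} and \ref{Count} from Propositions \ref{Approx}--\ref{Small}]
Let $\varepsilon$ be as in Theorem \ref{Count}, and put $\delta=\varepsilon/5$. Then $\delta\log q\ge1000(\log\log q)^3$, so $(\log q)^{-2}$ is negligible compared with $\delta^2$. By Propositions \ref{Compare} and \ref{Small}, there are $\gg\delta^2q$ characters with $|S(\chi)|\le4\delta$. We discard $\chi_0$ and the $O(q/(\log q)^2)$ exceptions of Proposition \ref{Approx}. This leaves $\gg\delta^2q$ characters, and each of them satisfies
\[
\Bigl|\frac{L^\prime}{L}(1,\chi)\Bigr|\le4\delta+\frac1{\log q}\le\varepsilon.
\]
Theorem \ref{Count} follows. Theorem \ref{Main}, with $A=c^{-1/2}$, is the case $\varepsilon=A\log\log q/\sqrt{\log q}$, which lies in the permitted range when $q$ is large.
\end{proof}

\section{Truncating $L^\prime/L(1,\chi)$: Proof of Proposition \ref{Approx}}\label{ApproxSec}

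Clearing the denominator of $L^\prime/L$ reduces the problem to a mean square. To divide by $L(1,\chi)$ afterwards, we use the approximate inverse
\[
M(\chi):=\sum_{n\le y}\frac{\mu(n)\chi(n)}n.
\]

\begin{proof}[Proof of Proposition \ref{Approx}]
Let $x=q^{3/4}$, so that $y\le x$ and $xy<q$. For $\chi\ne\chi_0$, the P\'olya--Vinogradov inequality and partial summation show that the series
\[
L(1,\chi)=\sum_{m=1}^\infty\frac{\chi(m)}m
\qquad\text{and}\qquad
L^\prime(1,\chi)=-\sum_{m=1}^\infty\frac{\chi(m)\log m}m
\]
may be restricted to $m\le x$ with an error $O(q^{-1/4}(\log q)^2)$. As $S(\chi)$ and $M(\chi)$ are $O(\log y)$, multiplying out gives
\begin{align*}
E_1(\chi):=L(1,\chi)S(\chi)+L^\prime(1,\chi)&=\sum_{n\le xy}\frac{a_n\chi(n)}n+O(q^{-1/5}),\\
E_2(\chi):=L(1,\chi)M(\chi)-1&=\sum_{n\le xy}\frac{b_n\chi(n)}n+O(q^{-1/5}),
\end{align*}
where
\[
a_n=\sum_{\substack{dm=n\\ d\le y,\ m\le x}}\Lambda(d)-\mathbf 1_{n\le x}\log n,
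\qquad
b_n=\sum_{\substack{dm=n\\ d\le y,\ m\le x}}\mu(d)-\mathbf 1_{n=1}.
\]
If $n\le y$, these sums run over all divisors $d$ of $n$, and so $a_n=b_n=0$. For every $n$ we have $|a_n|\le\log n$ and $|b_n|\le\tau(n)$, so both are $O(n^{1/8})$. Therefore \eqref{Orth} yields
\[
\frac1{q-1}\sum_{\chi\ne\chi_0}\bigl(|E_1(\chi)|^2+|E_2(\chi)|^2\bigr)
\ll\sum_{n>y}n^{-7/4}+q^{-2/5}\ll\frac1{(\log q)^{6}}.
\]
Hence $|E_1(\chi)|$ and $|E_2(\chi)|$ are both at most $(\log q)^{-2}$, apart from $O(q/(\log q)^2)$ exceptions. For the remaining characters we have $|L(1,\chi)M(\chi)|\ge1/2$, and thus
\[
\Bigl|\frac{L^\prime}{L}(1,\chi)+S(\chi)\Bigr|=\frac{|E_1(\chi)|}{|L(1,\chi)|}
\le\frac{2|M(\chi)|}{(\log q)^2}\le\frac1{\log q}.\qedhere
\]
\end{proof}

\section{Comparing $|S(\chi)|$ with $|S(\X)|$: Proof of Proposition \ref{Compare}}\label{CompareSec}

We begin with a general inequality for bounded random variables.

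\begin{lem}\label{Moments}
Let $N$ and $k$ be positive integers and let $h>0$. Suppose that the random variables $U$ and $V$ take values in $[0,1]$, and that $\ex(U^{2j})=\ex(V^{2j})$ for $1\le j\le N$. Then
\[
\pr(U\le4h)\ge\pr(V\le h)-\Bigl(\frac k{Nh}\Bigr)^k.
\]
\end{lem}

\begin{proof}
We may assume that $h<1/4$, since otherwise the left side is $1$. Write $U=\sin\alpha$ and $V=\sin\beta$ with $\alpha,\beta\in[0,\pi/2]$. Let $g$ be the indicator function of $[-3h,3h]+\pi\mathbb Z$, convolved $k$ times with the uniform probability density on $[-h/k,h/k]$. Then $g$ is continuous, even and $\pi$-periodic, and $0\le g\le 1$. For $\theta\in[0,\pi/2]$ we have $g(\theta)=1$ if $\theta\le2h$, and $g(\theta)=0$ if $\theta>4h$. Since $\theta/2\le\sin\theta\le\theta$ on this interval,
\begin{equation}\label{Sandwich}
\pr(U\le4h)\ge\ex\, g(\alpha)\qquad\text{and}\qquad\ex\, g(\beta)\ge\pr(V\le h).
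\end{equation}
The Fourier series of $g$ is $\sum_{j\ge0}\kappa_j\cos(2j\theta)$, where
\[
\kappa_j=\frac{2\sin(6jh)}{\pi j}\Bigl(\frac{\sin(2jh/k)}{2jh/k}\Bigr)^k\qquad(j\ge1).
\]
It converges absolutely, and so its sum is $g$. Now $\cos(2j\theta)$ is a polynomial of degree $j$ in $\cos2\theta=1-2\sin^2\theta$. Our hypothesis therefore gives $\ex\cos(2j\alpha)=\ex\cos(2j\beta)$ for $0\le j\le N$. It follows that
\[
|\ex\, g(\alpha)-\ex\, g(\beta)|\le2\sum_{j>N}|\kappa_j|
\le2\Bigl(\frac k{2h}\Bigr)^k\sum_{j>N}\frac1{j^{k+1}}\le\Bigl(\frac k{Nh}\Bigr)^k.
\]
Together with \eqref{Sandwich}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Compare}]
Put
\[
B=16\log\log q,\qquad N=\Bigl\lfloor\frac{\log q}{9\log\log q}\Bigr\rfloor,\qquad k=\lceil2\log\log q\rceil,\qquad h=\frac\delta B.
\]
Choose $\chi$ uniformly among all $q-1$ characters modulo $q$, and let $U=|S(\chi)|/B$ and $V=|S(\X)|/B$. As $B=2\log y$, Mertens' formula shows that $U$ and $V$ take values in $[0,1]$.

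Let $1\le j\le N$. By complete multiplicativity, $S(\chi)^j=\sum_nc_n\chi(n)$ and $S(\X)^j=\sum_nc_n\X(n)$ with the same coefficients $c_n$, which are supported on $n\le y^N\le q^{8/9}$. Hence $\ex(U^{2j})=\ex(V^{2j})$ by \eqref{Orth}, and Lemma \ref{Moments} applies. For large $q$ we have
\[
\frac k{Nh}=\frac{kB}{N\delta}\le\frac{300(\log\log q)^3}{\delta\log q}\le\frac3{10}<\frac1e.
\]
The error term in the lemma is therefore at most $e^{-k}\le(\log q)^{-2}$, as required.
\end{proof}

\end{document}
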